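\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ground}{\mathsf{E}}
\newcommand{\rows}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Matching Fields that Induce Oriented Matroids}
\author{Claude}
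\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celaya, Loho and Yuen proved that a polyhedral matching field turns every sign matrix into an oriented matroid, and they conjectured the converse.
We characterize all matching fields with this property: they are those that extend to a piecewise affine map on a matroid subdivision of the hypersimplex.
Every Grassmann--Pl\"ucker relation of such a field has two terms that cancel identically.
This yields strong matroids over all hyperfields with the inflation property, which answers a question of the same authors.
We disprove the conjecture, even for linkage matching fields, and determine exactly for which sizes it holds.
\end{abstract}

\section{Introduction}

\subsection{Oriented Matroids and Matching Fields}

Fix an ordered set $\rows$ of $d$ \emph{rows} and an ordered set $\ground$ of $n\ge d$ \emph{columns}.
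A \emph{$(d,n)$-matching field} $M$ picks a perfect matching $M_\sigma$ between $\rows$ and $\sigma$ for each $d$-set $\sigma\subseteq\ground$, that is, one term of each maximal minor \cite{SZ}.
Evaluating these terms at a $d\times n$ matrix $A$ gives the map
\[
\chi_A(\sigma)=\sign(M_\sigma)\prod_{e\in M_\sigma}A_e .
\]
The field is \emph{coherent} if, for some real edge weights, each $M_\sigma$ is the unique heaviest matching on $\sigma$.
Then $\chi_A$ is a realizable chirotope for every sign matrix $A\in\{+,-\}^{\rows\times\ground}$.
Celaya, Loho and Yuen \cite[Theorem~A]{CLY} proved that $\chi_A$ is still a chirotope if $M$ is only \emph{polyhedral}, meaning that it comes from a triangulation of $\triangle_{d-1}\times\triangle_{n-1}$.
They represented these oriented matroids topologically in \cite{CLY2}.
In \cite[Section~4.1]{CLY} they conjectured that no other matching field gives a chirotope for every sign matrix.

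Our first result replaces their hypothesis by a necessary and sufficient one, and strengthens their conclusion.
Throughout, $X$ denotes a set of $d-1$ columns and $Y$ a set of $d+1$ columns, and a matching is identified with its incidence vector.
The field $M$ is
\begin{itemize}
\item \emph{linkage} if, for every $Y$, each row has at most two partners in the matchings $M_{Y-y}$, $y\in Y$;
\item \emph{colinkage} if, for every $X$, each column of $X$ has at most two partners in the matchings $M_{X+y}$, $y\notin X$;
\item \emph{locally coherent} if its restriction to every set of at most $d+2$ columns is coherent.
\end{itemize}
Distinct columns $y,y'\in Y\setminus X$ form a \emph{cancelling pair} for $(X,Y)$ if
\[
M_{X+y}+M_{Y-y}=M_{X+y'}+M_{Y-y'} .
\]

\begin{maintheorem}\label{thm:A}
For any matching field $M$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\chi_A$ is a chirotope for every $A\in\{+,-\}^{\rows\times\ground}$.
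\item[(2)] Every $(X,Y)$ with $|Y\setminus X|=3$ has a cancelling pair.
\item[(3)] Every $(X,Y)$ has a cancelling pair.
\item[(4)] $\chi_A$ is a strong matroid over $\HH$, for every hyperfield $\HH$ with the inflation property and every $\HH$-matrix $A$ without zero entries.
\item[(5)] The map $\ee_\sigma\mapsto M_\sigma$ extends to a map that is affine on each cell of some matroid subdivision of the hypersimplex.
\end{enumerate}
If $M$ is linkage, they are also equivalent to each of the following.
\begin{enumerate}
\item[(6)] $M$ is colinkage.
\item[(7)] $M$ is locally coherent.
\end{enumerate}
\end{maintheorem}

The closest earlier results concern \emph{pointed} fields, in which each row has a column that is matched to no other row.
For pointed linkage fields, colinkage amounts to the second linkage axiom of the matching ensembles of Oh and Yoo, which encode triangulations \cite{OY}.
See \cite{Yao} for a corrected proof and \cite{JYYZ} for root polytopes.
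Yao calls the pointed condition \emph{strong inverse linkage} and leaves open what it implies for general matching fields \cite[Section~2]{Yao}.

\subsection{Triangulations versus Matroid Subdivisions}

The proof in \cite{CLY} passes from a triangulation to a matroid subdivision, using a construction studied in \cite{FR,HJS}.
By Theorem~\ref{thm:A}, the subdivision is necessary.
Our second result says exactly when the triangulation is necessary too.
Polyhedral fields are linkage, and the conjecture fails for simple reasons without that assumption, so we also settle the version restricted to linkage fields.

\begin{maintheorem}\label{thm:B}
Let $n\ge d\ge1$.
\begin{enumerate}
\item[(a)] All linkage $(d,n)$-matching fields satisfying (1) are polyhedral if and only if
\[
d\le3,\qquad\text{or}\qquad n\le d+2,\qquad\text{or}\qquad n=d+3\le9 .
\]
\item[(b)] All $(d,n)$-matching fields satisfying (1) are polyhedral if and only if $d=1$, or $n=d$, or $d=2$ and $n\ge4$.
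\end{enumerate}
\end{maintheorem}

The minimal counterexamples in (a) have sizes $(4,8)$ and $(7,10)$.
They are modelled on Sch\"onhardt's twisted prism and on the Desargues configuration.
For other obstructions to extending partial triangulations of products of simplices, see \cite{CPS}.
The hardest positive case is $(6,9)$, where non-coherent fields exist.
There we construct the triangulation from edge weights in the ordered Heisenberg group.

\subsection{Matroids over Hyperfields}

Baker and Bowler \cite{BB} distinguish weak matroids over a hyperfield, which satisfy the three-term Grassmann--Pl\"ucker relations, from strong matroids, which satisfy all of them.
It is shown in \cite[Section~5]{CLY} that polyhedral fields give weak matroids over hyperfields with the inflation property, and \cite[Section~6]{CLY} asks whether these are strong.
Polyhedral fields satisfy (1), so Theorem~\ref{thm:A} gives the answer.

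\begin{maincorollary}
If $M$ is polyhedral, $\HH$ has the inflation property, and $A$ is an $\HH$-matrix without zero entries, then $\chi_A$ is a strong matroid over $\HH$.
\end{maincorollary}

\subsection{Organization of the Paper}

Section~\ref{sec:background} states the known results that we use.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:B} in Section~\ref{sec:poly}.
Section~\ref{sec:conclusion} poses two questions.

\section{Background}\label{sec:background}

The labels (1)--(7) always refer to Theorem~\ref{thm:A}.
We write $N(v)$ for the partner of a node $v$ in a matching $N$, and $\sd$ for symmetric difference.

\subsection{Oriented Matroids and Hyperfields}

We extend $\chi_A$ to an alternating map on $\ground^d$.
A non-zero alternating map $\chi\colon\ground^d\to\HH$ is a \emph{strong matroid} over the hyperfield $\HH$ if, for all $X$ and all $Y=\{y_1,\dots,y_{d+1}\}$, it satisfies the \emph{Grassmann--Pl\"ucker (GP) relation}
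\[
0\in\mathop{\boxplus}_{k=1}^{d+1}(-1)^k\chi(X,y_k)\,\chi(y_1,\dots,\widehat{y_k},\dots,y_{d+1}).
\]
The non-zero terms for $\chi_A$ are indexed by $Y\setminus X$.
The hyperfield has the \emph{inflation property} if $1\boxplus(-1)=\HH$.
In that case, any sum having two opposite non-zero terms contains $0$.
An example is the hyperfield of signs, whose strong matroids are the \emph{chirotopes}.
An alternating sign map that is non-zero on all $d$-sets is a chirotope once the relations with $|Y\setminus X|=3$ hold \cite[Theorem~3.6.2]{BLSWZ}.

\begin{lemma}\label{lem:cancel}
The two terms of the GP relation for $\chi_A$ indexed by a cancelling pair are opposite.
\end{lemma}
\begin{proof}
Put $Z=Y-y-y'$, so that $M_{X+y}-M_{X+y'}=M_{Z+y}-M_{Z+y'}$.
The ratio $\chi_A(X,y)/\chi_A(X,y')$ depends only on this difference, so it equals $\chi_A(Z,y)/\chi_A(Z,y')$.
Now order $Y$ as $(Z,y,y')$.
\end{proof}

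\subsection{Linkage Matching Fields}

The graph $L_Y=\bigcup_{y\in Y}M_{Y-y}$ is connected, since $M_{Y-y}\sd M_{Y-y'}$ contains a path from $y$ to $y'$.
Counting edges shows that $M$ is linkage exactly when each $L_Y$ is a tree in which all rows have degree two.
We call it a \emph{linkage tree}.
Coherent fields are polyhedral and polyhedral fields are linkage \cite[Section~3.1]{LS}.
Hence locally coherent fields are linkage.

For $u\in\mathbb Z_{>0}^{\rows}$, let $|u|$ be the sum of its entries.
A \emph{tope of type $u$} on $J\subseteq\ground$ is a bipartite graph on $\rows\sqcup J$ in which each column has degree one and each row $r$ has degree $u_r$.

\begin{proposition}[{\cite[Theorem~3.2]{SZ}, \cite[Section~3]{LS}}]\label{prop:topes}
Let $M$ be linkage.
\begin{enumerate}
\item[(a)] The set $S_r$ of all partners of a row $r$ in $M$ has $n-d+1$ elements.
\item[(b)] If $|J|=|u|$, there is a unique tope $\tau(J,u)$ of type $u$ on $J$ all of whose $\rows$-saturating matchings belong to $M$.
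\item[(c)] If $|J|=|u|+1$, then $T(J,u)=\bigcup_{j\in J}\tau(J-j,u)$ is a spanning tree on $\rows\sqcup J$ in which row $r$ has degree $u_r+1$.
\end{enumerate}
\end{proposition}

By uniqueness, deleting a neighbour $j$ of $r$ from $\tau(J,u+\ee_r)$ leaves $\tau(J-j,u)$.
So $\tau(J,u+\ee_r)\subseteq T(J,u)$, and the two graphs have the same edges at $r$.
Also, $\tau(J-j,u)$ is obtained by rooting $T(J,u)$ at $j$ and joining every other column to its parent, because a subgraph of a forest is determined by its degrees.

\subsection{Triangulations of $\triangle_{d-1}\times\triangle_{n-1}$}

The vertices of the product are the edges of the complete bipartite graph $K_{\rows,\ground}$, and full-dimensional simplices are spanning trees.
A field is \emph{polyhedral} if there is a triangulation such that each $M_\sigma$ lies in one of its trees.

\begin{proposition}[{\cite[Proposition~7.2]{AB}, \cite[Theorem~12.9]{Pos}}]\label{prop:triang}
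A non-empty set of spanning trees is a triangulation if and only if
\begin{enumerate}
\item[(a)] whenever deleting an edge from one of the trees leaves no isolated node, the remaining forest lies in another of the trees; and
\item[(b)] any two matchings that lie in these trees and cover the same nodes are equal.
\end{enumerate}
In a triangulation, every positive integer vector with sum $n+d-1$, indexed by $\rows$ or by $\ground$, is the degree vector on that side of exactly one tree.
\end{proposition}

A triangulation restricts to one of the face $I\times J$ for all non-empty $I\subseteq\rows$ and $J\subseteq\ground$.

\section{Matching Fields that Induce Oriented Matroids}\label{sec:main}

\subsection{Splits and Centres}

Given a set $W$ of $d+2$ columns, write $N_{ab}=M_{W-a-b}$.
Let $P_a(b,c)$ be the path from $b$ to $c$ in $N_{ab}\sd N_{ac}$.
A split $ae|bc$ of four columns of $W$ is \emph{flat} if
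\[
N_{ab}+N_{ec}=N_{ac}+N_{eb},
\]
and \emph{even} if this holds modulo $2$.
It is flat exactly when $b,c$ is a cancelling pair for $(W-a-b-c,\,W-e)$.
Reading the congruence at one column gives
\begin{equation}\label{eq:even}
xa|bc\text{ is even}\quad\Longrightarrow\quad N_{ab}(x)=N_{ac}(x).\tag{E}
\end{equation}

\begin{lemma}\label{lem:parity}
Assume (1). For each $(X,Y)$ there is a non-empty set $K\subseteq Y\setminus X$ of even size with
\[
\sum_{y\in K}M_{X+y}\equiv\sum_{y\in K}M_{Y-y}\pmod 2 .
\]
Any four columns of any $W$ have an even split, and $M$ is colinkage.
\end{lemma}
\begin{proof}
If there is no such $K$, the vectors $M_{X+y}+M_{Y-y}$ are affinely independent over $\mathbb F_2$.
A linear functional $\alpha$ can then take any prescribed values on them, up to a common constant.
For a suitable $\alpha$, the matrix $A_e=(-1)^{\alpha_e}$ gives all non-zero terms of the GP relation the same sign, contradicting (1).

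The case $|Y\setminus X|=3$ gives the even splits.
For $x\in X$ and distinct $a,b,c\notin X$, apply \eqref{eq:even} to an even split of $\{x,a,b,c\}$ in $W=X+a+b+c$.
It shows that $x$ has the same partner in two of $M_{X+a},M_{X+b},M_{X+c}$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $M$ be colinkage and let $a,b,c\in W$ be distinct.
Exactly one row has three different partners in $N_{ab},N_{ac},N_{bc}$, and it lies on $P_a(b,c)$.
\end{lemma}

We call this row the \emph{centre} of $\{a,b,c\}$.

\begin{proof}
Follow $P_a(b,c)$ from $b$.
It enters each row along $N_{ac}$ and leaves along $N_{ab}$, and its last edge is not in $N_{bc}$.
Let $r$ be the first row whose leaving edge is not in $N_{bc}$.
The preceding column is $b$ or is matched by $N_{bc}$ to the preceding row.
So the edge entering $r$ is not in $N_{bc}$ either, and $r$ has three partners.

Conversely, let a row $s$ have three partners.
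Walk from $s$ in $N_{ab}\sd N_{ac}$, starting along $N_{ac}$.
If we reach a column other than $b$ by an edge outside $N_{bc}$, colinkage puts the next edge in $N_{bc}$, and the edge after that is again outside $N_{bc}$.
Thus all edges of $N_{ab}$ on the walk lie in $N_{bc}$.
The walk therefore cannot return to $s$.
It ends at $b$, and $s=r$.
\end{proof}

We organize the centres into a tree.
A \emph{branch} of a tree $\Gamma$ at a node $r$ is a component of $\Gamma-r$.
A triple is \emph{transversal} to a partition if it meets three different parts.

\begin{lemma}\label{lem:tree}
Let $(\pi_r)$ be a family of partitions of a finite set $W$, each with at least three parts, such that no triple is transversal to two of them.
Then there is a tree with leaf set $W$ and no nodes of degree two in which the $\pi_r$ are the partitions into branches at distinct internal nodes.
\end{lemma}
\begin{proof}
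For $r\ne s$, join a part of $\pi_r$ to a part of $\pi_s$ when they intersect.
This bipartite graph has no isolated node and no matching of size three.
By K\H{o}nig's theorem, two nodes cover its edges, necessarily one from each side.
So $B\cup B'=W$ for some $B\in\pi_r$ and $B'\in\pi_s$.

Consider the bipartitions of $W$ that cut off a single element or a part of some $\pi_s$.
We have shown that, for every $r$, each of them has a side contained in one part of $\pi_r$.
Hence they are pairwise compatible: any two have a pair of disjoint sides.
By Buneman's theorem \cite{Bun}, they are the bipartitions given by the edges of a tree with leaf set $W$ and no nodes of degree two.
The edges cutting off the parts of $\pi_r$ share a node, because an edge between them would have two parts of $\pi_r$ on each side.
\end{proof}

\subsection{Corank Two}

The next result is a counterpart, without weights, of the description of rank two valuated matroids by trees \cite{SS}.
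A tree \emph{displays} $ae|bc$ if the path from $a$ to $e$ is disjoint from the path from $b$ to $c$.

\begin{proposition}\label{prop:corank2}
Let $n=d+2$. Suppose that $M$ satisfies (1), or that $M$ is linkage and colinkage.
Then there are a trivalent tree $\Gamma$ with leaves $\ground$ and internal nodes $\rows$, and a leaf $\ell(r,B)$ in each branch $B$ at each row $r$, with the following properties.
\begin{enumerate}
\item[(a)] If $a$ and $b$ lie in different branches at $r$ and $B$ is the third branch, then $N_{ab}(r)=\ell(r,B)$.
In particular, the centre of a triple is its median in $\Gamma$.
\item[(b)] The graphs $L_a=\{(r,\ell(r,B)):a\notin B\}$, $a\in\ground$, are the linkage trees of a coherent field $M'$.
If $M$ is linkage, then $M'=M$.
\item[(c)] For both $M$ and $M'$, the flat splits are exactly those displayed by $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $M$ is colinkage, so centres exist.
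We first prove a replacement property.
\begin{quote}
If $r$ is the centre of $\{a,b,c\}$ and $e$ is a fourth column then, after permuting $a,b,c$, we have $N_{eb}(r)=N_{ab}(r)$ and $N_{ec}(r)=N_{ac}(r)$.
\end{quote}
We then say that $e$ \emph{replaces} $a$; note that $r$ is also the centre of $\{e,b,c\}$.

Under (1), let $ae|bc$ be even.
Then $P_a(b,c)=P_e(b,c)$.
Starting from $b$, its edges lie alternately in $N_{ac}\cap N_{ec}$ and in $N_{ab}\cap N_{eb}$.
As it passes through $r$, the column $e$ replaces $a$.
If $M$ is linkage, then $S_r$ consists of $N_{bc}(r),N_{ac}(r),N_{ab}(r)$, and each linkage tree joins $r$ to two of them.
The trees on $\ground-a$, $\ground-b$ and $\ground-c$ miss the first, second and third of these edges, respectively.
If the tree on $\ground-e$ misses the first, say, then $e$ replaces $a$.

(a) Let $r$ be the centre of $\{p_1,p_2,p_3\}$, and put $\ell_k=N_{p_ip_j}(r)$ for $\{i,j,k\}=\{1,2,3\}$.
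Let $B_i$ consist of $p_i$ and the columns that replace it.
These sets partition $\ground$, since the $\ell_k$ are distinct.
Let $x\in B_1-p_1$ and $x'\in B_2-p_2$.
In the triple $\{x,p_2,p_3\}$, the column $x'$ cannot replace $x$, because $N_{x'p_3}(r)=\ell_1$.
So it replaces $p_2$ or $p_3$, and $N_{xx'}(r)\in\{\ell_2,\ell_3\}$.
By symmetry $N_{xx'}(r)\in\{\ell_1,\ell_3\}$.
Therefore $N_{xx'}(r)=\ell_k$ whenever $x\in B_i$ and $x'\in B_j$.
Since $N_{xx'}$ does not cover $x$ or $x'$, this forces $\ell_k\in B_k$.

Thus $r$ is the centre of every transversal triple, and of no triple meeting exactly two parts.
By the replacement property, it is not the centre of a triple inside one part either.
Apply Lemma~\ref{lem:tree} to these partitions.
Every triple has a centre, so every internal node of the resulting tree is a row and has degree three.
There are $n-2=d$ such nodes, so all rows occur.

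(b) Root $\Gamma$ at $a$.
By induction, $L_a$ restricts to a spanning tree on each node together with its descendants.
So $L_a$ is a tree on $\rows\sqcup(\ground-a)$ with all rows of degree two.
For each $b\ne a$, it contains a unique perfect matching $N'_{ab}$ avoiding $b$.
Give each edge $(r,x)$ with $x=\ell(r,B)$ the weight $-\dist_\Gamma(r,x)$, and give all other edges a very negative weight.
Adding $\dist_\Gamma(a,x)-\dist_\Gamma(a,r)$ to each edge $(r,x)$ does not change the heaviest matchings.
It makes all weights non-positive, and zero exactly on $L_a$.
Hence $N'_{ab}$ is the unique heaviest matching on $\ground-a-b$, and these matchings form a coherent field $M'$.
By (a), every edge of $L_a$ occurs in some $N_{ab}$.
So if $M$ is linkage, then $L_a$ is its linkage tree and $M=M'$.

(c) By (b), $M$ satisfies (1) in both cases.
If $ae|bc$ is even, then $\{a,b,c\}$ and $\{e,b,c\}$ have the same median, so $\Gamma$ displays $ae|bc$.
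Any four columns have an even split and only one displayed split.
Hence the even splits are exactly the displayed ones.

Let $ae|bc$ be displayed. We check flatness column by column.
Each of $a,b,c,e$ is covered once on each side of the equation, so evenness suffices there.
For any other column $x$, the tree displays both $xa|bc$ and $xe|bc$, or both $xb|ae$ and $xc|ae$.
In either case \eqref{eq:even} gives the equation at $x$.
Finally, $M'$ satisfies (1), and it satisfies (a) with the same tree because $N'_{ab}\subseteq L_a\cap L_b$.
So the same argument applies to $M'$.
\end{proof}

\subsection{Reduction to Locally Coherent Fields}

\begin{proposition}\label{prop:core}
Let $n\ge d+2$ and assume (1).
There are a locally coherent field $M'$ and a linear map $\Phi$ on $\RR^{\rows\times\ground}$ such that $M_\sigma=\Phi(M'_\sigma)$ for all $\sigma$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:corank2} to each $(d+2)$-set $W$, and let $Y=W-a$.
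The two neighbours $y,y'$ of a row $r$ in $L_a$ satisfy
\[
M_{Y-y}(r)=y',\qquad M_{Y-y'}(r)=y .
\]
Conversely, for any such pair the path $P_a(y,y')$ is $y,r,y'$.
Then $r$ is the centre of $\{a,y,y'\}$, so $y$ and $y'$ are its neighbours in $L_a$.
Hence $L_a$ depends only on $Y$.
Define $M'_\sigma$ to be the matching on $\sigma$ in the tree for $\sigma+y$.
This is independent of $y$, since any two choices lie in a common $W$.
The field $M'$ is locally coherent and has the same flat splits as $M$.

Fix a row $r$. Let $S_r$ be its set of partners in $M'$ and put $Z_r=\ground\setminus S_r$.
For each $X$, put $C(X)=\{a\notin X:M'_{X+a}(r)=a\}$.
For distinct $a,a'\in C(X)$, the matchings $M'_{X+a}$ and $M'_{X+a'}$ lie in one linkage tree, so they differ only at $r$.
We claim that
\begin{equation}\label{eq:flip}
M_{X+a}-M_{X+a'}=M_{Z_r+a}-M_{Z_r+a'} .\tag{F}
\end{equation}
If $C(X)=\ground\setminus X$, then $X=Z_r$ by Proposition~\ref{prop:topes}(a).
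Otherwise take $j\notin X\cup C(X)$, and put $x=M'_{X+j}(r)$ and $X'=X-x+j$.
For $b\in C(X)$, the neighbours of $r$ in the linkage tree on $X+j+b$ are $x$ and $b$, so $b\in C(X')$.
Also $x\in C(X')$, so $C(X')\supsetneq C(X)$.
The equality $M'_{X+a}-M'_{X+a'}=M'_{X'+a}-M'_{X'+a'}$ says that $xj|aa'$ is flat for $M'$.
It therefore holds for $M$ too, and \eqref{eq:flip} follows by downward induction on $|C(X)|$.

By \eqref{eq:flip}, the vector $M_\sigma-\sum_{(r,a)\in M'_\sigma}M_{Z_r+a}$ is unchanged when $M'_\sigma$ changes in a single edge.
Such changes connect all matchings in a linkage tree, and hence all of $M'$.
So this vector is a constant $c$.
Let $\Phi$ send each edge $(r,a)$ with $a\in S_r$ to $M_{Z_r+a}$, adding $c$ when $r$ is the first row.
\end{proof}

\subsection{Matroid Subdivisions from Locally Coherent Fields}

In this subsection $M$ is locally coherent.
A three-term GP relation involves only $d+2$ columns, so $M$ satisfies (1).
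It is therefore colinkage as well as linkage.
We show that the trees $T(\ground,u)$ of Loho and Smith fit together, although there may be no triangulation containing them.

\begin{lemma}\label{lem:line}
Let $|u|=n-2$ and put $T_r=T(\ground,u+\ee_r)$.
There are a tree $\Gamma_u$ with leaves $\ground$ and internal nodes $\rows$, and a leaf $\ell(r,B)$ in each branch $B$ at each row $r$, such that for all $a\in\ground$ and $t\in\rows$,
\[
T(\ground-a,u)=\{(r,\ell(r,B)):a\notin B\},\qquad
T_t=\{(r,\ell(r,B)):t\notin B\}.
\]
\end{lemma}
\begin{proof}
First, for any type $v$ and any $J$ with $|J|=|v|-1$, there are a $(d-1)$-set $X\subseteq J$ and a graph $Q$ such that
\begin{equation}\label{eq:tope}
\tau(J+y,v)=M_{X+y}\sqcup Q\qquad\text{for all }y\notin J .\tag{T}
\end{equation}
This is clear if all $v_r=1$.
If $v_r\ge2$, pick an edge $(r,x)$ of $\tau(J,v-\ee_r)$.
It lies in $T(J+y,v-\ee_r)$, hence in $\tau(J+y,v)$, for every $y$.
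Delete it and use induction.

Let $\pi_r$ be the partition of $\ground$ given by the $u_r+2$ components of $T_r-r$, and let $\ell(r,B)$ be the neighbour of $r$ in the part $B$.
The edges of $T(\ground-a,u)$ at $r$ are those of $\tau(\ground-a,u+\ee_r)\subseteq T_r$.
So they are the edges $(r,\ell(r,B))$ with $a\notin B$.

Put $\tau_{ab}=\tau(\ground-a-b,u)$, which lies in $T(\ground-a,u)\cap T(\ground-b,u)$.
If $\{a,b,c\}$ is transversal to $\pi_r$, then $r$ has three different neighbourhoods in $\tau_{ab},\tau_{ac},\tau_{bc}$.
By \eqref{eq:tope} and Lemma~\ref{lem:centre}, this happens for only one row.
So Lemma~\ref{lem:tree} gives a tree $\Gamma_u$, and the first formula holds.
The sum of $\deg-2$ over its internal nodes is $n-2$, and the rows already contribute $|u|=n-2$.
Hence there are no other internal nodes.

Given $t$ and $a$, choose a neighbour $b$ of $t$ in $T_t$ that is not in the part of $\pi_t$ containing $a$.
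Then $\tau(\ground-a,u+\ee_t)=\tau_{ab}+(t,b)$.
An edge $(r,\ell(r,B))$ of $\tau_{ab}$ has $a,b\notin B$, so $t\notin B$, as $t$ lies between $a$ and $b$ in $\Gamma_u$.
Taking the union over $a$ gives one inclusion in the second formula.
Both sides have the same number of edges.
\end{proof}

If rows $s$ and $t$ are adjacent in $\Gamma_u$, then $T_s\cap T_t$ has two components $F_s\ni s$ and $F_t\ni t$.
Their node sets are the two sides of the edge $st$.
The remaining edge of $T_s$ joins $s$ to $F_t$, and that of $T_t$ joins $t$ to $F_s$.

Let $T$ be a spanning tree of $K_{\rows,\ground}$ with all row degrees at least two.
For a point $z$ of the hypersimplex $\{z\in[0,1]^\ground:\sum z_j=d\}$, let $x^T(z)$ be the unique matrix supported on $T$ with row sums $1$ and column sums $z$.
By integrality of bipartite matching polytopes,
\[
P(T)=\{z:x^T(z)\ge0\}
\]
is the matroid polytope of the transversal matroid of $T$.
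Rooting $T$ at a column and matching each row to a child gives an $\rows$-saturating matching.
The average of all such matchings satisfies every defining inequality strictly, so $P(T)$ is full-dimensional.

The inequality $x^T_{sj}\ge0$ says that, in the component of $T-(s,j)$ containing $j$, the sum of $z$ is at least the number of rows.
If $\deg j=1$ or $\deg s=2$, equality holds only on the boundary of the hypersimplex.
Otherwise the averaging argument applies to both components, and the inequality defines a facet that meets the interior.

\begin{theorem}\label{thm:subdivision}
Let $M$ be locally coherent and $n>d$.
The polytopes $P(T(\ground,v))$ with $|v|=n-1$ are the cells of a matroid subdivision of the hypersimplex.
Each $M_\sigma$ lies in one of these trees, and the maps $x^T$ glue to a piecewise affine map sending $\ee_\sigma$ to $M_\sigma$.
\end{theorem}
\begin{proof}
We use induction on $n$.
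For $n=d+1$, the only tree is the linkage tree and the claim is clear.

Let $n\ge d+2$.
An interior facet of $P(T(\ground,v))$ comes from an edge $(s,j)$ with $v_s\ge2$ and $\deg j\ge2$.
For $u=v-\ee_s$, this edge corresponds to an edge of $\Gamma_u$ from $s$ to another row $t$.
By the remark after Lemma~\ref{lem:line}, $P(T_s)$ and $P(T_t)$ share this facet and lie on opposite sides of it.
This pairs off all interior facets.
So the number of polytopes covering a generic point is constant.

We compute this number near the facet $z_e=0$ of the hypersimplex.
The polytope $P(T(\ground,v))$ has a facet there exactly when $e$ is a leaf attached to a row $s$ with $v_s\ge2$.
Indeed, in all other cases $z_e=0$ disconnects the rows or forces some $z_j=1$.
With $u=v-\ee_s$, the condition says that $e$ is adjacent to $s$ in $\Gamma_u$.
For each $u$ there is exactly one such $s$, and then $T_s-e=T(\ground-e,u)$.
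By induction, the covering number is one, and each $M_\sigma$ with $e\notin\sigma$ lies in one of the trees.

A family of full-dimensional polytopes that covers each generic point once, and whose interior facets are paired in this way, is a polyhedral subdivision \cite[Section~4.5]{DRS}.
The maps $x^T$ agree on shared facets.
The cells containing a given face are connected through facets containing that face, so the maps glue.
Finally, $x^T(\ee_\sigma)=M_\sigma$ whenever $M_\sigma\subseteq T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proposition}\label{prop:pair}
Every locally coherent field satisfies (3).
\end{proposition}
\begin{proof}
Take $K$ from Lemma~\ref{lem:parity}, and let $H$ be the graph given by either side of the congruence.
The right side shows that $H\subseteq L_Y$, so $H$ is a forest and each row has degree $0$ or $2$.
The left side and colinkage show that the columns of $K$ have degree $1$ and that all other columns have degree $0$ or $2$.
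So $H$ contains a path $P$ between two columns $y,y'\in K$, with all its inner columns in $X$.

Since $P\subseteq L_Y$, we have $M_{Y-y}\sd M_{Y-y'}=P$.
In $\bigcup_jM_{X+j}$, the columns of $P$ have no edges outside $P$.
Following $P$ from $y$ therefore shows that $M_{X+y}$ contains every second edge of $P$, and likewise $M_{X+y'}$ contains the other edges.
These two matchings lie in a linkage tree, so their symmetric difference has no cycle and equals $P$.
The edge of $P$ at $y$ lies in $M_{X+y}$ and in $M_{Y-y'}$.
Hence $M_{X+y}-M_{X+y'}=M_{Y-y'}-M_{Y-y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n\le d+1$, conditions (1)--(6) always hold.
A linkage field is then coherent: give weight $1$ to the edges it uses and $0$ to the others.
So let $n\ge d+2$.

Lemma~\ref{lem:cancel} gives (3)$\Rightarrow$(4) and (2)$\Rightarrow$(1), and the hyperfield of signs gives (4)$\Rightarrow$(1).
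A matroid subdivision leaves each octahedral face whole or cuts it into two square pyramids.
Under (5), the map is therefore affine on a square of each octahedron, which is (2).

Assume (1), and take $M'$ and $\Phi$ from Proposition~\ref{prop:core}.
The field $M'$ satisfies (3) and (5), by Proposition~\ref{prop:pair} and Theorem~\ref{thm:subdivision}.
Both properties are preserved by the linear map $\Phi$.
So (1)--(5) are equivalent.

For linkage fields, (1)$\Rightarrow$(6) is Lemma~\ref{lem:parity} and (6)$\Rightarrow$(7) is Proposition~\ref{prop:corank2}(b).
We have already noted that (7)$\Rightarrow$(1).
\end{proof}

\section{Polyhedrality}\label{sec:poly}

By Theorem~\ref{thm:A}, the linkage fields satisfying (1) are exactly the locally coherent fields.

\subsection{Counterexamples}

The first two examples start from weights with a few ties.
We break the ties in a way that is consistent on any $d+2$ columns but not in any triangulation.

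\begin{proposition}\label{prop:48}
For every $n\ge8$ there is a locally coherent $(4,n)$-matching field that is not polyhedral.
\end{proposition}
\begin{proof}
Let $\ground=\{b,c\}\sqcup G_1\sqcup G_2\sqcup G_3$ with all $|G_k|\ge2$, and take the weights
\[
\begin{array}{c|rrrrr}
 & b & c & G_1 & G_2 & G_3\\\hline
1 & 0 & 0 & 0 & -2 & -2\\
2 & 0 & 0 & -2 & 0 & -2\\
3 & 0 & 0 & -2 & -2 & 0\\
4 & -1 & 0 & -1 & -1 & -1
\end{array}
\]
Perturb all entries outside $\{1,2,3\}\times\{b,c\}$ slightly and generically.
Two matchings can now tie only if they differ by swapping $b$ and $c$ within rows $1,2,3$.

Consider $\sigma=\{b,c,x,y\}$.
If $x$ and $y$ lie in different groups, the heaviest matching sends $c$ to row $4$, and there is no tie.
If $x,y\in G_k$, the heaviest matchings send $\{x,y\}$ to $\{k,4\}$, and there are two of them.
Choose the one that sends $b$ to $k+1$ and $c$ to $k+2$, with indices taken cyclically in $\{1,2,3\}$.
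This defines $M$.

Six columns contain tied sets for at most two values of $k$.
Any two of the three choices result from a smaller perturbation of column $b$; for example, adding $(2\varepsilon,\varepsilon,0,0)$ gives those for $k=1,3$.
So $M$ is locally coherent.

Suppose that $M$ comes from a triangulation.
Its restriction to $\{1,2,3\}\times\{b,c\}$ has a tree in which $b$ and $c$ have degree two.
This path contains a matching of $\{b,c\}$ with any two of the rows.
By Proposition~\ref{prop:triang}(b), these are the three matchings $\{(i,b),(i+1,c)\}$.
They have six edges in total, while the path has four.
\end{proof}

\begin{proposition}\label{prop:710}
There is a locally coherent $(7,10)$-matching field that is not polyhedral.
\end{proposition}
\begin{proof}
The rows are the six edges $ij$ of the complete graph $K_4$ on $\{0,1,2,3\}$ and one more row $*$.
The columns are $v_0,\dots,v_3$ and one column $y_{ij}$ for each edge.
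Row $ij$ has weight $0$ at $v_i$, $v_j$ and $y_{ij}$.
Row $*$ has weight $1$ at $v_0$ and weight $0$ at $y_{01},y_{02},y_{03}$.
The remaining weights are $-2$ in the $v$-columns and $-3$ in the $y$-columns.
Perturb all weights slightly and generically, except the twelve at the positions $(ij,v_i)$.

If two heaviest matchings on $\sigma$ tie, they differ only in those twelve positions.
So there is a cycle $C$ of $K_4$ whose edges are matched to their heads, under the two orientations of $C$.
Suppose $y_{ij}\in\sigma$ for an edge $ij$ of $C$, with $i<j$.
Use the orientation that matches $ij$ to $v_i$, and let $t$ be the partner of $y_{ij}$.
Exchanging the partners of $v_i$ and $y_{ij}$ increases the weight: either $(t,y_{ij})$ has weight $-3$, or $t=*$ and $i=0$.
This is impossible, so $\sigma$ omits $y_{ij}$ for every edge of $C$.
As only three columns are omitted, $C$ is a triangle and determines $\sigma$.

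Conversely, each of these four sets has a matching that uses no entry of negative unperturbed weight, and its heaviest matchings are of this kind.
They match the three rows of the triangle to its three vertices, so there is a tie.
For the triangle $0ij$ with fourth vertex $k$, they must also match $*$ to $y_{0k}$, and therefore $0k$ to $v_k$.
Define $M$ by matching each edge to its head in the orientations
\[
0\to1\to2\to0,\qquad 0\to2\to3\to0,\qquad 0\to3\to1\to0,\qquad 1\to3\to2\to1 .
\]
Each column is omitted by at most two of the four sets.
Each of two triangles has an edge outside the other, so any two of the choices result from a smaller perturbation.
Thus $M$ is locally coherent.

Suppose that $M$ comes from a triangulation, and restrict it to the six rows $ij$ and the four columns $v_i$.
There is a tree $T$ in which $01,02,03$ have degree two and $12,23,31$ have degree one.
Let $(i,j)$ be one of $(1,2),(2,3),(3,1)$.
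Then $T$ contains a perfect matching on the rows $01,02,03,ij$.
By Proposition~\ref{prop:triang}(b), it agrees with the matching chosen for the triangle $0ij$, so $(ij,v_j)\in T$.
Hence $T$ contains $\{(12,v_2),(23,v_3),(31,v_1)\}$.
But the matching chosen for the triangle $123$ contains $\{(12,v_1),(23,v_2),(31,v_3)\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:addrow}
If there is a locally coherent, non-polyhedral field of size $(d,n)$, then there is one of size $(d+1,n+1)$.
\end{lemma}
\begin{proof}
Let $M$ be such a field on $\{1,\dots,n\}$. Add a row $r$ and a column $n+1$, and set
\[
M^+_Y=M_{Y-\max Y}+(r,\max Y).
\]
If $|W|\le d+3$, then $M$ is coherent on $W-\max W$.
Extend its weights arbitrarily to the column $\max W$, and give $(r,j)$ the weight $\lambda j$ for large $\lambda$.
These weights induce $M^+$ on $W$.
A triangulation for $M^+$ would restrict to one for $M$.
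\end{proof}

\begin{example}\label{ex:nonlinkage}
Let $n>d\ge3$, and start with the diagonal field, which matches rows and columns in increasing order.
For a $(d-2)$-set $Z$ and columns $a<b<c<e$ outside $Z$, it satisfies
\[
M_{Z+a+c}+M_{Z+b+e}=M_{Z+a+e}+M_{Z+b+c}.
\]
None of these four sets is $\{1,\dots,d\}$.
So (2) still holds after any change to $M_{\{1,\dots,d\}}$.
Let this matching send row $1$ to column $3$.
Then row $1$ has three partners on $Y=\{1,\dots,d+1\}$, and the field is neither linkage nor polyhedral.
\end{example}

\subsection{Rank Three}

We use the following form of the theorem on matching ensembles \cite{OY,Yao}, which also follows from Theorem~\ref{thm:subdivision}.

\begin{lemma}\label{lem:pointed}
Suppose $M$ extends to a locally coherent field with one new column $\tilde r$ for each row $r$, such that $\tilde r$ is only ever matched to $r$.
Then $M$ is polyhedral.
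\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:subdivision} to the extension.
Each of its trees $T$ contains all the leaf edges $(r,\tilde r)$.
The cone of $P(T)$ at the vertex $\sum_r\ee_{\tilde r}$ is generated by the vectors $\ee_j-\ee_{\tilde r}$ with $(r,j)\in T$ and $j\in\ground$.
So the trees, without the new columns, triangulate the vertex figure $\triangle_{d-1}\times\triangle_{n-1}$.
They contain every $M_\sigma$.
\end{proof}

\begin{proposition}\label{prop:rank3}
Every locally coherent $(3,n)$-matching field is polyhedral.
\end{proposition}
\begin{proof}
Write a matching as the list $(a,b,c)$ of partners of rows $1,2,3$, and let $*$ stand for an unspecified column.
Linkage has two consequences.
A column outside a matching of $M$ can be \emph{inserted} in place of one of its entries, giving a matching of $M$.
Also, two matchings cannot place the same two columns in the same two rows in opposite orders.

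Write $a\prec b$ if $(a,b,*)$ occurs in $M$.
Write $a\lhd b$ if both $(a,*,b)$ and $(*,b,a)$ occur.
Suppose $a\lhd b$.
Then $(b,a,*)$ is excluded by colinkage, and $(b,*,a)$ and $(*,a,b)$ are excluded by linkage.
Insertion therefore gives
\[
(b,x,y)\in M\ \Rightarrow\ (a,x,y)\in M,\qquad (x,a,y)\in M\ \Rightarrow\ (x,b,y)\in M .
\]
Consequently, $a\lhd b\prec c$ and $a\prec b\lhd c$ each imply $a\prec c$, and $a\lhd b\lhd c$ implies $a\lhd c$.
Suppose $a\prec b\prec c$ but $a\not\prec c$.
Then $a\ne c$, and inserting $c$ into $(a,b,*)$ if necessary gives $(a,b,c)$.
In the same way $(b,c,*)$ gives $(b,c,a)$, a second matching on the same set.
So the union of $\prec$ and $\lhd$ is a strict partial order.

Let $<$ be a linear extension of it.
Add a column $\tilde3$ and the matchings $(a,b,\tilde3)$ for $a<b$.
Since $<$ extends $\prec$, the new field is linkage on each set $\{a,b,c,\tilde3\}$.
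It is clearly colinkage at $X=\{a,\tilde3\}$.
At $X=\{a<b\}$, a column could have three partners only if $(b,*,a)$ and $(*,a,b)$ both occurred.
That would mean $b\lhd a$.
So the new field is locally coherent, by Theorem~\ref{thm:A}.

A column matched only to row $1$ is minimal in the partial order, and one matched only to row $2$ is maximal.
Placing them first and last in $<$ preserves these properties.
We can therefore add $\tilde1,\tilde2,\tilde3$ in turn, permuting the rows as needed, and apply Lemma~\ref{lem:pointed}.
\end{proof}

\subsection{Corank Three}

Let $M$ be locally coherent with $n=d+3$, and consider the subdivision of Theorem~\ref{thm:subdivision}.
We identify its cells with their trees.
Its interior faces of codimension one and two are called \emph{walls} and \emph{ridges}.
The \emph{dual graph} has the cells as nodes and the walls as edges.
The cells around a ridge form a cycle in it, the \emph{polygon} of the ridge.
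Since the hypersimplex is convex, the polygons span the cycle space over $\mathbb F_2$.
For a regular subdivision, this is the bounded part of a tropical plane \cite{HJJS}.

Put $\bar z(S)=\sum_{j\in S}(1-z_j)$, and write unions of column sets by juxtaposition.
A wall is given by a forest with two components, in which one row has degree three and the others have degree two.
Let $S$ be the column set of the component without that row.
Let $A,B,C$ be the column sets of the pieces into which that row cuts its own component.
We denote the wall by $(S;A,B,C)$.
It is defined by $\bar z(S)=1$ and $\bar z(A),\bar z(B),\bar z(C)\le1$.
It has one ridge for each of $A,B,C$ with at least two elements.
The ridge for $A$ is $S|A|BC$, where $P_1|P_2|P_3$ denotes the set on which $\bar z(P_1)=\bar z(P_2)=\bar z(P_3)=1$.

At a ridge $P_1|P_2|P_3$, use the coordinates $\bar z(P_i)-1$ on the normal plane.
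A wall with $BC=P_i$ and $A=P_j$ appears there as the ray spanned by $\ee_i-\ee_j$.
We call it the wall $ij$, with \emph{tail} $P_i$ and \emph{head} $P_j$.
The walls that are present occur in the cyclic order
\[
12,\ 13,\ 23,\ 21,\ 31,\ 32 .
\]
Their rays positively span the plane, so each $P_i$ is both a tail and a head.

\begin{definition}
Let $\Gcal$ be a non-trivial group with a dense linear order that is invariant under left and right multiplication.
A \emph{realization} of a subgraph of the dual graph assigns to each of its cells $T$ a vector $q^T\in\Gcal^\ground$, up to a common left factor, subject to the following rule.
Crossing a wall $(S;A,B,C)$ of the subgraph in the direction of increasing $\bar z(S)$ multiplies the coordinates in $S$ on the left by some $h>1$.
\end{definition}

We call $h$ the \emph{length} of the wall.
Changing the representative of $q^T$ conjugates it.
Up to a common left factor, the reverse crossing multiplies the coordinates outside $S$ by $h$.
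Multiplying each coordinate on the right by a fixed element, in all cells, preserves realizations and lengths.

For $\Gcal=\RR$, the next lemma is close to the work of Fink and Olarte on presentations of transversal valuated matroids \cite{FO}.

\begin{lemma}\label{lem:realization}
If the dual graph has a realization, then $M$ is polyhedral.
If $\Gcal=(\RR,+)$, then $M$ is coherent.
\end{lemma}
\begin{proof}
For a row $r$, let $T^r=T(\ground,\mathbf1+2\ee_r)$, in which $r$ is adjacent to all of $S_r$.
Fix a representative of $q^{T^r}$, and put $\gamma_{rj}=q^{T^r}_j$ for $j\in S_r$.
We claim that, for each cell $T$, the minimum $p^T_r$ of $q^T_j\gamma_{rj}^{-1}$ over $j\in S_r$ is attained exactly at the neighbours of $r$ in $T$.

This holds for $T^r$.
Every cell can be joined to $T^r$ by steps from $T_s$ to $T_t$, where $t$ follows $s$ on the path to $r$ in some $\Gamma_u$.
In such a step $r\in F_t$, and $q^{T_s}$ arises from $q^{T_t}$ by increasing the coordinates in $F_s$.
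The neighbours of $r$ in $T_s$ are its neighbours in $T_t$ that lie in $F_t$.
So the claim passes from $T_t$ to $T_s$.

Choose $\gamma_{rj}$ sufficiently small for $j\notin S_r$.
Then $p^T_r\gamma_{rj}\le q^T_j$ for all $T,r,j$, with equality exactly on $T$.
For $\Gcal=\RR$, this shows that a matching $M_\sigma\subseteq T$ is the unique heaviest one on $\sigma$.

In general, call a spanning tree \emph{feasible} if there are $p$ and $q$ with $p_r\gamma_{rj}\le q_j$ for all $r,j$ and equality on the tree.
Replace $\Gcal$ by $\Gcal\times\RR$ with the lexicographic order, and give $\gamma$ generic second coordinates.
The cells remain feasible.
It suffices to check that the feasible trees satisfy Proposition~\ref{prop:triang}.

For (a), delete an edge $(s,j)$ from a feasible tree, and let $F$ be the component containing $j$.
Let $h\ge1$ be the minimum of $q_k(p_t\gamma_{tk})^{-1}$ over rows $t\in F$ and columns $k\notin F$.
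Multiplying $p$ and $q$ on $F$ by $h$ from the left preserves all inequalities and gives equality at such an edge $(t,k)$.
Adding this edge yields another feasible tree.

For (b), let $r_1,j_1,\dots,r_m,j_m$ be a cycle whose edges $(r_i,j_i)$ lie in a feasible tree.
Then $p_{r_i}\gamma_{r_ij_i}\gamma_{r_{i+1}j_i}^{-1}\ge p_{r_{i+1}}$, so the ordered product $\prod_i\gamma_{r_ij_i}\gamma_{r_{i+1}j_i}^{-1}$ is at least $1$.
If the other edges of the cycle also lay in a feasible tree, this product would equal $1$.
Genericity excludes that.
\end{proof}

We now realize a single polygon.
Walk around it in the cyclic order above, always changing the coordinates in the set $S$ of the wall being crossed.
Let $h_{ij}>1$ be the length of the wall $ij$, and put $h_{ij}=1$ if that wall is absent.
Crossing $12$, $23$ or $31$ multiplies by $h_{ij}^{-1}$, and crossing the other walls multiplies by $h_{ij}$.
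The polygon closes up exactly when $P_1,P_2,P_3$ receive the same total factor $g$:
\begin{equation}\label{eq:close}
h_{32}h_{23}^{-1}=h_{31}^{-1}h_{13}=h_{21}h_{12}^{-1}=g .\tag{C}
\end{equation}

\begin{lemma}\label{lem:polygon}
Given values of $h_{12},h_{13},h_{23}$ extend to a solution of \eqref{eq:close} if the walls $21$ and $32$ are both present.
If only $21$, both, or only $32$ of these two walls is absent, they extend provided that $h_{12}<h_{23}$, $h_{12}=h_{23}$, or $h_{12}>h_{23}$, respectively.
In particular, the lengths of walls with a common tail, or with a common head, can be prescribed freely.
\end{lemma}
\begin{proof}
Since $P_1$ is a tail and $P_3$ is a head, both $h_{12}^{-1}$ and $h_{23}^{-1}$ are smaller than $h_{13}$.
If $31$ is absent, then $21$ and $32$ are present, and $g=h_{13}$ works.
Otherwise we need $g<h_{13}$, $g\ge h_{12}^{-1}$ and $g\ge h_{23}^{-1}$.
The last two must be equalities exactly when $21$ and $32$, respectively, are absent.
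As the order is dense, this gives the stated conditions.

Since $P_2$ is both a tail and a head, $23$ is present if $21$ is absent, and $12$ is present if $32$ is absent.
So the condition can be met when only one of $h_{12},h_{23}$ is prescribed.
The last assertion follows after relabelling.
\end{proof}

\begin{proposition}\label{prop:corank3}
Let $M$ be locally coherent with $n=d+3$.
If $n\le8$, then $M$ is coherent. If $n=9$, then $M$ is polyhedral.
\end{proposition}

For pointed fields, the first assertion amounts to the known regularity of all triangulations of $\triangle_2\times\triangle_4$ \cite{DL}.

\begin{proof}
\emph{Step 1: removing polygons.}
Let a polygon $\Pi$ contain a path $Q$, possibly a single node, that includes every edge shared by $\Pi$ with another remaining polygon.
To \emph{remove} $\Pi$, delete its edges outside $Q$.
The remaining polygons span the cycle space of the remaining graph.
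Two distinct nodes of $\Pi$ stay connected only if both lie on $Q$.
Otherwise an element of the old cycle space would contain some but not all of the deleted edges.

Suppose the smaller graph has a realization whose restriction to $Q$ extends to $\Pi$.
Then the larger graph has one too: move the components of the other nodes of $\Pi$ into place by right multiplication.
Call a ridge \emph{free} if the walls that it shares with remaining ridges have a common tail or a common head.
Such walls form a path.
By Lemma~\ref{lem:polygon}, we may remove free ridges for as long as there are any, and it suffices to realize what is left.

\smallskip
\emph{Step 2: the case $n\le8$.}
The \emph{type} of a ridge is the decreasing list of its part sizes, all of which are at least two.
Suppose a wall contains the two ridges $S|A|BC$ and $S|B|AC$.
Then its tail $BC$ at the first ridge has at least three elements.
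If the ridges have the same type, then $|A|=|B|$, so the tail is larger than the head.

The first fact shows that all ridges of type $(m,2,2)$ are free.
For $n\le8$, the only other type is $(3,3,2)$.
By the second fact, the walls shared among these ridges have the part of size two as their head, so they are then free as well.
What is left is a forest, which has a realization over $\RR$.
Lemma~\ref{lem:realization} shows that $M$ is coherent.

\smallskip
\emph{Step 3: the ridges that remain for $n=9$.}
These have type $(4,3,2)$ or $(3,3,3)$.
Label the parts of a remaining ridge of type $(4,3,2)$ by decreasing size.
Its walls $31$ and $32$ are never shared, and its wall $21$ can be shared only with a ridge of type $(5,2,2)$.
Since the ridge is not free, both $12$ and $23$ are shared with remaining ridges.
Their part sizes must be $(2;3,3,1)$ and $(4;2,2,1)$, respectively.
Each of them contains exactly two ridges, both of type $(4,3,2)$, and has the same label in both.
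We call these walls \emph{spokes}.

Take a spoke $23$, and consider the adjacent cell on the side where $\bar z(S)\ge1$.
Its tree has two rows of degree three.
Deleting them leaves five column sets $A,B,C,U,V$, where one row is adjacent to $A,B,C$ and the other to $C,U,V$.
The spoke is $(AB;C,U,V)$, and we may assume $|U|=2$.
So $\Pi'=AB|CV|U$ is a remaining ridge.
Its other wall in this cell is $(U;A,B,CV)$, which is its spoke $12$.
Hence we may assume $|A|=3$ and $|B|=1$.
The other ridge of that spoke is $\Pi''=BCV|A|U$.
Its other wall in this cell is $(A;BC,U,V)$, which is its wall $13$.
Thus every remaining ridge of type $(4,3,2)$ is connected through spokes to one that has a wall $13$.

Start now from a remaining ridge $\Pi$ of type $(4,3,2)$ with a wall $13$, and apply this to its spoke $23$.
The cell lies between the walls $13$ and $23$ of $\Pi$.
So $\Pi=AB|UV|C$, because the other possible ridges of the spoke meet this cell in their wall $12$.
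Hence $|C|=2$ and $|V|=1$.
The walls $13$ of $\Pi$ and $\Pi''$ are
\[
(UV;A,B,C)\qquad\text{and}\qquad(A;BC,U,V).
\]
Each contains exactly one further ridge, namely $\Pi_0=A|BC|UV$, of type $(3,3,3)$.
They are consecutive walls at $\Pi_0$.
The first has tail $BC$ and head $A$, and the second has tail $UV$ and head $BC$.
Repeating the argument from $\Pi''$, we return to $\Pi$ after three rounds.

So the polygon of $\Pi_0$ is a triangle, and it is surrounded by a \emph{ring} of six polygons separated by six spokes.
Two spokes start at each node of the triangle.
These seven polygons share no wall with any other remaining polygon.
Two ridges of type $(3,3,3)$ never share a wall, so all remaining polygons lie in such configurations.

\smallskip
\emph{Step 4: realizing the rings.}
Let $\Gcal$ be $\RR^3$ with the lexicographic order and the Heisenberg product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
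\]
The order is dense and invariant on both sides.
Remove each ring polygon, keeping the path formed by its walls $12$, $13$ (if present) and $23$.
The only polygons left are edge-disjoint triangles, and the spokes are now bridges.

Realize each triangle with all three lengths equal to $g=(1,0,0)$.
One turn around it, in the appropriate direction, multiplies the representative $q$ by $g$.
The lengths of bridges can be chosen at will.
Let $h_0,\dots,h_5$ be the lengths of the six spokes in order, measured with the representatives met during this turn.
At the end of the turn, the first spoke has length $h_6=gh_0g^{-1}$.
By Lemma~\ref{lem:polygon}, each ring polygon imposes at most one condition on two consecutive lengths, of the form $h_{i-1}<h_i$, $h_{i-1}=h_i$ or $h_{i-1}>h_i$.

Choose real numbers $z_0=0,z_1,\dots,z_6$ satisfying the same conditions, and put $h_i=(1,z_6,z_i)$.
Then all $h_i>1$, and
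\[
gh_0g^{-1}=(1,z_6,z_6)=h_6 ,
\]
as required.
By Step~1, we can restore the ring polygons and then all the others.
Lemma~\ref{lem:realization} shows that $M$ is polyhedral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
(a) Fields with $d=1$ are coherent.
A field with $d=2$ is a tournament on $\ground$, and it is linkage exactly when there is no directed triangle.
It is then diagonal for some order of the columns, hence coherent.
Proposition~\ref{prop:rank3} covers $d=3$.
Locally coherent fields with $n\le d+2$ are coherent by definition, and Proposition~\ref{prop:corank3} covers $n=d+3\le9$.
Every other pair has $d\ge4$ and $n\ge d+4$, or $d\ge7$ and $n=d+3$.
For these, Propositions~\ref{prop:48} and~\ref{prop:710} with Lemma~\ref{lem:addrow} give counterexamples.

(b) The cases $d=1$ and $n=d$ are clear.
Let $d=2$ and $n\ge4$.
By (2), any four columns have a flat split $ae|bc$.
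This means that the four arcs of the tournament between $\{a,e\}$ and $\{b,c\}$ all point the same way.
So there is no directed triangle, and the field is coherent.
For $(d,n)=(2,3)$, the directed triangle satisfies (1) and is not linkage.
Example~\ref{ex:nonlinkage} covers $n>d\ge3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:B} separates locally coherent fields from polyhedral ones.
Different fields can induce the same oriented matroid, however, so it leaves the following open.

\begin{question}
Does some locally coherent field induce an oriented matroid that no polyhedral field induces?
\end{question}

Theorem~\ref{thm:A} gives strong matroids because monomials cancel in pairs.
It does not give a local-to-global principle for strong matroids on arbitrary matroid subdivisions.

\begin{question}
Over which hyperfields with the inflation property is an alternating function a strong matroid whenever its restrictions to the cells of a matroid subdivision of its support are strong matroids?
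\end{question}

\end{document}
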